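\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}

\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\mg}{\mathcal{M}_g}
\newcommand{\mgbar}{\overline{\mathcal{M}}_g}
\newcommand{\mtwo}{\overline{\mathcal{M}}_{g-1,2}}
\newcommand{\pdg}{P_{d,g}}
\newcommand{\pdgbar}{\overline{P}_{d,g}}

\title{On the slopes of effective divisors on the compactified universal Picard variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
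\begin{small}
\begin{center}
\textbf{Abstract}
\end{center}
We study the slope problem on Caporaso's compactification $\pdgbar$ of the
universal Picard variety, for $d$ divisible by $g-1$. We prove that the least
slope of an effective divisor whose theta coefficient is at most $m$ times its
Hodge coefficient has order $1/\log^2(g+m)$, uniformly for $0\le m\le e^g$.
More generally, for every genus and every slope $s\le c/\log^2 g$, the least $m$
needed to reach $s$ has logarithm of order $g\log(1+1/(g\sqrt s))$.
All constants are absolute.
\end{small}

\section{Introduction}
Pairs made of a smooth curve of genus $g$ and a line bundle of degree $d$ are
parametrized by the universal Picard variety $\pdg$, which L.~Caporaso
compactified over $\mgbar$ in \cite{Cap}. Building on work of A.~Kouvidakis
\cite{Kou}, C.~Fontanari proved in \cite{Fon} that the rational divisor class
group of this compactification $\pdgbar$ is freely generated by the Hodge
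class $\lambda$, a relative theta class $\theta$ and the boundary divisors.
He also mapped the moduli space of spin curves injectively into $\pdgbar$ when
$d$ is an odd multiple of $g-1$. The birational geometry of $\pdgbar$ was later
studied in \cite{FV} and \cite{BFV}. Once the divisor classes are known, the
basic question is which of them are effective.

For $\mgbar$ this is the slope problem of J.~Harris and I.~Morrison (see
\cite{HM} and the survey \cite{CFM}). Its order of magnitude was found only very
recently: B.~Bakker and S.~Grushevsky proved in \cite{BG} that the least slope
of an effective divisor on $\mgbar$ has order $1/\log^2 g$. On $\pdgbar$ the
answer is a function rather than a number, because the slope $a/b$ of a divisor
of class $a\lambda+am\theta-b\delta_0-\cdots$ can be lowered by raising $m$.

Here we estimate this function for all $g$ and $m$ at once, when $g-1$ divides
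$d$ (see Theorem~\ref{main}). This covers the universal Jacobian and the Picard
varieties which contain spin curves. For $m\le e^g$ the least slope turns out
to be
$$
\frac{1}{\log^2(g+m)}
$$
up to an absolute factor (see Corollary~\ref{log}). In each fixed genus there
are divisors of arbitrarily small slope, and we determine, up to an absolute
factor, the logarithm of the theta coefficient which they require (see
Corollary~\ref{inverse}). The case $m=0$ is the theorem of \cite{BG}. We use
its existence half, and only when $m$ is at most a constant multiple of $g$.

In section~\ref{existence} we construct the divisors (see
Proposition~\ref{lower}). As in the work of Y.-S.~Tai on abelian varieties
\cite{Tai}, we compare the number of modular forms with the number of conditions
at the boundary. The point is that only a small fraction of the theta components
of a Jacobi form is subject to any condition. The comparison then rests on the
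volume estimates of M.~Mirzakhani.

The opposite bound depends on a Diophantine problem, which we solve in
section~\ref{curves}: given a flat unitary line bundle on a Riemann surface,
find a short \emph{simple} closed curve along which its holonomy is very small
(see Propositions~\ref{dirichlet} and~\ref{many}). In section~\ref{bound} we
restrict a divisor to torsion points and apply these results at a point where
the norm of its equation is maximal. This kind of maximum principle is classical
for Siegel modular forms (see \cite{Fre}). Testing a divisor on plumbing
families is the method of \cite{BG}, where the necessary annuli are supplied by
P.~Buser and P.~Sarnak \cite{BS}.

Three points are left open. For $m$ much larger than $e^g$ our two bounds are
powers of $m$ with exponents differing by a factor of $3$. When $g-1$ does not
divide $d$, the existence theorem is unchanged but the opposite bound loses a
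factor $(2g-2)/\gcd(d,2g-2)$. Finally, we do not study the coefficients of the
divisors of reducible curves.

The ground field is $\C$.

\section{Notation and preliminaries}\label{notation}
Let $g\ge3$ and $n=3g-3$. The letters $c$ and $C$ denote positive absolute
constants, which may change from line to line unless they carry an index. We set
$\e(y)=\exp(2\pi iy)$, and for $y\in\R/\Z$ we write $|y|$ for its distance from
$0$. We regard $\mgbar$ as a stack and recall that $\kappa=12\lambda-\delta$ is
ample.

Let $\mathcal U\subset\mgbar$ be the locus of irreducible curves with at most
one node and let $\J^d\to\mathcal U$ be the relative Picard scheme of degree
$d$. If $D_i\subset\pdgbar$ is the divisor over $\Delta_i$, then the coarse space
of $\J^d$ agrees with $\pdgbar\setminus\bigcup_{i\ge1}D_i$ outside codimension
two. Let $\mathcal P$ be the symmetric line bundle on $\J^0$ which induces twice
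the principal polarization and is trivial along the zero section. Set
$$
N=\frac{2g-2}{\gcd(d,2g-2)},\qquad
\mu:\J^d\longrightarrow\J^0,\quad L\longmapsto L^{N}\otimes\omega^{-Nd/(2g-2)},
$$
and $\theta=\mu^*\mathcal P/(2N^2)$. This class restricts to the principal
polarization on smooth fibers. By \cite{Fon}, the classes
$\lambda,\theta,\delta_0$ are a basis of the rational divisor class group of
$\pdgbar$ modulo the $D_i$ with $i\ge1$.

\begin{Definition}
For $m\ge0$, let $\beta_{d,g}(m)$ be the supremum of $b/a$ over the effective
divisors on $\pdgbar$ whose class modulo the $D_i$, $i\ge1$, is
$$
a\lambda+a'\theta-b\delta_0\qquad\textrm{with }a>0,\quad a'\le ma.
$$
The slope of such a divisor with $b>0$ is $a/b$, so $1/\beta_{d,g}(m)$ is the
infimum of the slopes.
\end{Definition}

\begin{Theorem}\label{main}
There is an absolute constant $C$ such that, for every $g\ge3$, every $d$
divisible by $g-1$ and every $m\ge0$,
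$$
\frac{g^2}{C}\left((g+m)^{\frac1{12g}}-1\right)^2\ \le\ \beta_{d,g}(m)\ \le\
Cg^2\left((g+m)^{\frac1{4g}}-1\right)^2 .
$$
For arbitrary $d$ the same holds with the right hand side multiplied by $N$.
\end{Theorem}

The proof will be completed in section~\ref{bound}. We first translate the
problem into the language of automorphic forms.

Let $\T$ be Teichm\"uller space, $\tau=\tau(X)$ the period matrix of $X\in\T$
and $Y=\mathrm{Im}\,\tau$. A \emph{modular form} of weight $k$ is a holomorphic
section $f$ of $\lambda^k$ on $\T/\Gamma$, where $\Gamma$ has finite index in
the mapping class group. It is a function on $\T$ with $\Gamma$-invariant norm
$\|f\|^2=|f|^2(\det Y)^k$. For an essential simple closed curve $\gamma$, let
$\ord_\gamma f\in\Q$ be the order of $f$ along the boundary divisor where
$\gamma$ is pinched, normalized so that the smoothing parameter of the node has
order $1$. We always have
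\begin{equation}\label{koecher}
\ord_\gamma f\ge0 .
\end{equation}
Indeed, by taking symmetric functions of the conjugates of $f$ we reduce to
forms on $\mg$. These extend, because the boundary of $\mg$ in its normalized
Satake compactification has codimension at least two.

A \emph{Jacobi form} of weight $k$ and index $M$ is a section $F$ of
$\lambda^k\otimes\mathcal P^M$ on the universal Jacobian over $\T/\Gamma$. We
say that it has \emph{level one} if $\Gamma$ is the whole mapping class group.
If $M>0$ we may write
$$
F(X,z)=\sum_{r\in(\Z/2M)^g}f_r(X)\,\theta_r(\tau,z),\qquad
\theta_r=\sum_{s\equiv r}\e\left(\frac{{}^ts\tau s}{4M}+{}^tsz\right).
$$
Under the symplectic group the vector $(\theta_r)$ transforms by the automorphy
factor of weight $1/2$ and index $M$, times constant matrices which form a
finite group (see \cite{Igu}, and \cite{EZ} for the formalism). So each $f_r^2$
is a modular form and (\ref{koecher}) applies to $f_r$.

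Let $\gamma$ be nonseparating, and choose a symplectic basis with first element
$[\gamma]$. When $\gamma$ is pinched, $\e(\tau_{11})$ is a smoothing parameter,
the other entries of $\tau$ extend holomorphically, and $z$ uniformizes the
generalized Jacobian. The Fourier expansion in $z$ shows that the order of $F$
along the divisor of generalized Jacobians is
\begin{equation}\label{order}
\ord_\gamma F=\min_{r\in\Z^g}\left(\ord_\gamma f_r+\frac{r_1^2}{4M}\right)\ge0 .
\end{equation}
Thus $\beta_{0,g}(m)$ is the supremum of $(\ord_\gamma F)/k$ over the nonzero
Jacobi forms of level one with $k>0$ and $2M\le mk$.

\begin{Lemma}\label{degree}
For every $d$ we have
$\beta_{0,g}(m/N^2)\le\beta_{d,g}(m)\le N\beta_{0,g}(m/N^2)$.
\end{Lemma}

\proof The first inequality follows by pulling back under $\mu$. For the second,
let $F$ be a section of $\lambda^k\otimes\mu^*\mathcal P^M$ vanishing to order
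$b\ge0$ along $D_0$. The map $\mu$ is \'etale. It is finite of degree $N^{2g}$
over smooth curves, and its fibers have $N^{2g-1}$ points over nodal curves.
The elementary symmetric functions of the $N^{2g}$ conjugates of $F$ are Jacobi
forms, so by (\ref{koecher}) and (\ref{order}) every conjugate has nonnegative
order along the boundary of $\J^0$. At least $N^{2g-1}$ conjugates have order
$b$. Hence their product has weight $N^{2g}k$, index $N^{2g}M$ and order at
least $N^{2g-1}b$.
\qed

\medskip
For $u,v\in\Q^g$, the torsion point $\tau u+v$ of the Jacobian corresponds to a
character $x:H_1(X,\Z)\to\Q/\Z$. If $F$ has level one, then
$$
F_x(X)=\e(M\,{}^tu\tau u)\,F(X,\tau u+v)
$$
is a modular form of weight $k$. Up to roots of unity it depends only on $x$,
and the mapping class group permutes the $F_x$ as it permutes the characters.

\begin{Lemma}\label{torsion}
Let $F$ have level one and order $b$. If $\gamma$ is nonseparating and
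$16M|x(\gamma)|^2\le b$, then $\ord_\gamma F_x\ge b/2$.
\end{Lemma}

\proof We may assume $M>0$. In a basis as above choose $u$ with
$|u_1|=|x(\gamma)|$. The term of $F_x$ indexed by $r\in\Z^g$ has order
$\ord_\gamma f_r+(r_1+2Mu_1)^2/4M$. Put $p=|r_1|/(2\sqrt M)$ and
$q=\sqrt M|u_1|\le\sqrt b/4$. By (\ref{koecher}) and (\ref{order}) this order is
at least $\max(0,b-p^2)+(p-q)^2$. If $p\le\sqrt b$ this is at least
$b-2pq\ge b/2$, and otherwise it is at least $9b/16$.
\qed

\section{Divisors of small slope}\label{existence}

\begin{Proposition}\label{lower}
There is an absolute constant $C_1$ such that $\beta_{0,g}(m)\ge t/12$ whenever
$t\ge1$ is rational and $m\ge(1+C_1\sqrt t/g)^{12g}$.
\end{Proposition}

We shall count forms on a cover which grows with their weight, so we need
estimates which are uniform in the cover. Let $\Gamma$ be a normal subgroup of
finite index acting trivially on homology modulo $3$, and let $\pi:Z\to\mgbar$
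be the normalization of $\mgbar$ in $\T/\Gamma$. It is a projective variety (see
\cite{Del}). Set
$$
\mathcal L=k\kappa+13\lambda-\delta,\qquad V=H^0(Z,\pi^*\mathcal L),
$$
so that $V$ consists of modular forms of weight $12k+13$. For a prime divisor
$E$ over $\Delta_0$, let $V_E\subset V$ be the subspace of sections of
normalized order at least $tk$ along $E$. Finally, let $\psi=\psi_1+\psi_2$ on
$\mtwo$ and
$$
R(t)=\frac{\int_{\mtwo}(\kappa+t\psi)^{n-1}/(n-1)!}{\int_{\mgbar}\kappa^n/n!}.
$$

\begin{Lemma}\label{count}
Fix $g$ and $t$. For all sufficiently large and divisible $k$, and for all
$\Gamma$, we have $V\ne0$ and
$$
\sum_E\dim V/V_E\le2tR(t)\dim V .
$$
\end{Lemma}

\proof All terms $o(1)$ below refer to $k\to\infty$ and are independent of
$\Gamma$.

Choose a finite map from the coarse moduli space to $\mathbb P^n$ under which
$\mathcal O(1)$ pulls back to $j\kappa$. Let $\tilde Z$ be a resolution of $Z$
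and $\rho:\tilde Z\to\mathbb P^n$ the induced map. By Koll\'ar's vanishing
theorem \cite{Kol} and Castelnuovo--Mumford regularity,
$\rho_*\omega_{\tilde Z}(n+1)$ is globally generated. So it contains a trivial
subsheaf of rank $\deg\rho=j^n\kappa^n\deg\pi$. Since $\pi$ is \'etale over
$\mg$ and $K_{\mgbar}+\delta=13\lambda-\delta$, sections of
$\omega_{\tilde Z}\otimes\rho^*\mathcal O(k/j)$ give elements of $V$. Therefore
\begin{equation}\label{dimV}
\dim V\ge\deg\rho\,\binom{k/j-1}{n}=(1+o(1))\deg\pi\,\frac{k^n\kappa^n}{n!}.
\end{equation}

Now fix $E$, with ramification index $e$. The filtration of $V/V_E$ by order
along $E$ has at most $etk$ graded pieces $W_\nu$, where $0\le\nu<tk$. Let $E'$
be the normalization of a component of $E\times_{\mgbar}\mtwo$ which dominates
$E$, and let $\xi:E'\to\mtwo$ be the projection.

A point of $E'$ determines a point of $Z$ and a branch $q=0$ of $\Delta_0$. By
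Abhyankar's lemma the inverse image of this branch is irreducible near that
point, so it lies in $E$. The conormal bundle of the branch is $\psi$. Hence, if
$s\in V$ has order at least $\nu$ along $E$, the local expressions
$s^e/q^{e\nu}$ define a regular section of $\xi^*(e\mathcal L+e\nu\psi)$. Fix
$s_0$ of order exactly $\nu$, and let $eD$ be the divisor of the section
obtained from it. Then $s\mapsto s/s_0$ embeds $W_\nu$ in the space of rational
functions $\varphi$ on $E'$ with $\mathrm{div}\,\varphi+D\ge0$, and $D$ is
numerically equivalent to $\xi^*(\mathcal L+\nu\psi)$.

Choose $j'$ such that $j'(\kappa+t\psi)$ is very ample on the coarse space of
$\mtwo$, and let $H$ be its pull-back to $E'$. Since $\kappa$ is ample and
$\psi$ is nef, $k'H-D$ is nef for an integer $k'=(1+o(1))k/j'$. Now $n-1$
general members of $|H|$ meet transversally in $H^{n-1}$ smooth points outside
$D$. On the blow-up of these points, $H$ minus the exceptional divisor is nef.
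So the multiplicities of $\mathrm{div}\,\varphi+D$ at these points add up to at
most $D\cdot H^{n-2}\le k'H^{n-1}$. It follows that $\varphi$ is determined by
its $k'$-jets at these points, whence
$$
\dim W_\nu\le H^{n-1}\binom{k'+n-1}{n-1}
=(1+o(1))\deg\xi\,\frac{k^{n-1}(\kappa+t\psi)^{n-1}}{(n-1)!}.
$$
Finally $\sum_Ee\deg\xi\le\deg\pi$. Summing over $\nu$ and $E$ and comparing
with (\ref{dimV}) gives the result.
\qed

\medskip
\noindent\emph{Proof of Proposition~\ref{lower}.} By \cite{Mir07}, the
Weil--Petersson volumes are
$$
V_{h,r}(\ell_1,\dots,\ell_r)=\int_{\overline{\mathcal M}_{h,r}}
\exp\Big(2\pi^2\kappa+\frac12\sum\ell_i^2\psi_i\Big),
$$
so $R(t)=2\pi^2V_{g-1,2}(\ell,\ell)/V_{g,0}$ with $\ell=2\pi\sqrt t$. By
\cite{Mir13} we have $V_{g-1,2}(\ell,\ell)\le e^\ell V_{g-1,2}(0,0)$ and
$V_{g-1,2}(0,0)\le CV_{g,0}$. Thus $R(t)\le Ce^{2\pi\sqrt t}$, and
$t^3R(t)^2\le Ce^{19\sqrt t}$. Moreover $t^3R(t)^2$ is a polynomial of degree at
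most $6g$ with nonnegative coefficients, so it is at most
$Ce^{19g}(t/g^2)^{6g}$ for $t\ge g^2$. Since $e^{19/12}<5$, for all $t$ we get
$$
t^3R(t)^2\le C(1+5\sqrt t/g)^{12g}.
$$
As $t\ge1$, we can therefore choose $C_1$ so that the hypothesis on $m$ implies
\begin{equation}\label{small}
6\sqrt{t/m}\;tR(t)<1 .
\end{equation}

Take $k$ large and divisible, and put $M=\lfloor mk\rfloor$ and $b=tk$. Let
$\vartheta$ be Riemann's theta constant, which does not vanish identically on
$\T$. Choose $\Gamma$ so that all the $\vartheta\theta_r$ are Jacobi forms of
weight $1$ for $\Gamma$. We look for a Jacobi form
$$
F=\vartheta\sum_{r\in(\Z/2M)^g}s_r\theta_r,\qquad s_r\in V,
$$
of order at least $b$ along every $E$.

After a change of marking adapted to $E$, the form $F$ becomes
$\vartheta'\sum s_r'\theta_r$. Here $\vartheta'$ is another theta constant and
each $s'_r$ is a linear combination of the $s_r$ with constant coefficients. By
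(\ref{order}), it is enough that $s'_r\in V_E$ for the residues $r$ which have a
representative with $|r_1|<2\sqrt{Mb}$. These form a fraction at most
$3\sqrt{t/m}$ of all residues. By Lemma~\ref{count} and (\ref{small}), the total
number of linear conditions is less than the number $(2M)^g\dim V$ of unknowns.

Hence there is a nonzero solution $F$, of weight $12k+14$ and index $M$. The
product of its conjugates has level one, so $\beta_{0,g}(m)\ge tk/(12k+14)$.
Now let $k\to\infty$.
\qed

\section{Simple closed curves with small holonomy}\label{curves}
Fix $\varepsilon_0>0$ and call a closed hyperbolic surface \emph{thick} if its
systole is at least $\varepsilon_0$. The constants of this section depend on
$\varepsilon_0$, which will be given an absolute value in section~\ref{bound}.
The extremal length $\Ext(\gamma)$ of an essential simple closed curve is the
reciprocal of the supremum of the moduli of embedded annuli homotopic to it.

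\begin{Proposition}\label{dirichlet}
There is $c_0>0$ with the following property. Let $X$ be thick of genus $g$ and
let $\log g\le L\le c_0g$. For every character $x:H_1(X,\Z)\to\R/\Z$ there is a
nonseparating simple closed curve $\gamma$ with
$$
\Ext(\gamma)\le CL,\qquad|x(\gamma)|\le e^{-L}.
$$
\end{Proposition}

\begin{Proposition}\label{many}
There is $c_1>0$ with the following property. Let $X$ be thick of genus $g$ and
let $A\ge1$ be an integer. There are at least $(c_1A)^{2g}$ nonseparating simple
closed curves with $\Ext(\gamma)\le CgA^2$ whose homology classes are pairwise
nonproportional. In a suitable basis of $H_1(X,\Z)$, their coordinates have
absolute value at most $2A$.
\end{Proposition}

Every primitive homology class contains a simple closed curve (see \cite{MP}).
The difficulty is to find one without losing a factor which depends on $g$.

The Delaunay triangulation of a maximal sufficiently fine separated set gives a
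geodesic triangulation of $X$ whose sides and angles are bounded above and below.
It has bounded valence and between $cg$ and $Cg$ triangles. Let $G\subset X$ be
the trivalent dual graph. A multicurve has \emph{weight} at most $K$ if it
avoids the vertices of the triangulation and crosses each side at most $K$
times. We shall use three elementary facts.

(i) If an essential simple closed curve has weight at most $K$ and meets at most
$w$ triangles, then $\Ext(\gamma)\le CK^2w$. Indeed, remove its backtracks,
space its crossing points evenly in the middle third of each side, and join them
by segments. The resulting curve has length at most $CKw$ and an embedded collar
of width $c/K$.

(ii) An integral cycle $z$ of $G$ determines an oriented multicurve of the same
homology class. It crosses the side dual to an edge $e$ exactly $|z(e)|$ times,
always in the direction given by the sign of the coefficient $z(e)$.

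(iii) Suppose that an embedded tree meets an oriented multicurve only at some of
its leaves, that these lie on distinct components, and that it always arrives
from the left. Adding the suitably oriented boundary of a thin neighborhood of
the tree merges these components into one, without changing the homology class.
We call this the \emph{band sum} along the tree.

\medskip
\noindent\emph{Proof of Proposition~\ref{dirichlet}.} We shall fix a small
constant $\eta$ and then large constants $K_1$ and $K_2$, in this order.

\smallskip
\noindent\emph{Step 1: a region of large genus.} We use the ball growing
argument familiar from graph theory (see \cite{Awe}). Let $B_0$ be a connected
set of $\lceil K_2L\rceil$ vertices of $G$, which exists if $c_0$ is small. Let
$B_i$ be its $i$-neighborhood, and let $r\ge1$ be the least integer with
$|B_{r+1}|\le(1+\eta)|B_r|$. With $B=B_r$ we have
$$
|B|\ge(1+\eta)^{r-1}K_2L,\qquad r\le C_2\log g\le C_2L,
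$$
where $C_2$ does not depend on $K_1$ or $K_2$.

Glue the triangles of $B$ along their common sides. The resulting surface has
area at least $c|B|$ and at most $3\eta|B|$ boundary sides, hence at most as
many corners and boundary components. By Gauss--Bonnet, if $\eta$ is small its
genus $h$ satisfies $2h\ge c_2|B|$. So the intersection form on the cycles of
the induced graph $G[B]$ has rank $H=2h\ge c_2|B|$.

Extend a spanning tree of $B_0$ to a spanning tree $T$ of $G[B]$ in which every
vertex is within distance $r$ of $B_0$. Orient the remaining edges and let $z_e$
be the fundamental cycle of such an edge $e$. We can select $H$ of these edges,
to be called \emph{chords}, whose cycles have a nonsingular intersection matrix.

\smallskip
\noindent\emph{Step 2: the box principle.} Put $K_1=2/\log(1+\eta)$ and
$k=\lceil K_1L/r\rceil$, so that $k\le kr\le(K_1+C_2)L$. If $K_2$ is large, then
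\begin{equation}\label{room}
H\ge2^{35}(1+\eta)^rk .
\end{equation}
Walk around $T$, traversing every edge twice, and list the $2H$ ends of chords
in the order in which their vertices are first met. Cut this list into
consecutive blocks of $\lfloor H/4k\rfloor$ ends, the last one possibly shorter.
There are at most $17k$ blocks.

Call a set of $k$ chords \emph{spread} if no block contains ends of two
different chords of the set. The choice of one chord excludes at most $H/2k$
chords, so there are at least $(H/2)^k/k!\ge(H/2k)^k$ spread sets. Record which
blocks contain the heads of a spread set and which contain its tails. There are
at most $4^{17k}$ possible records. By (\ref{room}), at least
$(1+\eta)^{rk}\ge e^{2L}$ spread sets share the same record. Among them are two
distinct sets $S$ and $S'$ such that
$$
z=\sum_{e\in S}z_e-\sum_{e\in S'}z_e\qquad\textrm{satisfies}\qquad
|x(z)|\le e^{-L}.
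$$

The coefficients of $z$ on chords lie in $\{0,1,-1\}$ and are not all zero. Its
part on $T$ is the unique chain on $T$ with the appropriate boundary. We obtain
this chain by joining each head of $S$ to the head of $S'$ in the same block
along the walk, and likewise for tails. Hence all coefficients of $z$ have
absolute value at most $4$.

\smallskip
\noindent\emph{Step 3: connecting the multicurve.} Let $\mu_1,\dots,\mu_s$ be
the components of the multicurve of $z$. Each of them is a nonzero cycle of $G$,
so it runs through a chord, and no chord is used twice. Hence $s\le2k$ and the
$\mu_i$ are linearly independent in the span of the cycles of the chords. So
there are chords $e_1,\dots,e_s$ with $\det(\mu_i\cdot z_{e_j})\ne0$.

Let $W$ be the vertex set of the subtree of $T$ spanned by $B_0$ and by the ends
of the chords in $S$, in $S'$ and among the $e_j$. Then
$|W|\le|B_0|+8kr\le CL$. The union $\Sigma$ of the open triangles of $W$ and of
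the open sides between them is connected, and it contains the $\mu_i$ and the
$z_{e_j}$. Moreover $\Sigma\setminus\bigcup\mu_i$ is connected. Otherwise the
boundary of one of its components would be a nontrivial combination of the
$\mu_i$ having zero intersection with every cycle in $\Sigma$.

The multicurve cuts each triangle into a bounded number of pieces. A spanning
tree of the adjacency graph of these pieces, extended by short arcs, gives a
tree in $\Sigma$ which reaches every $\mu_i$ from the left and crosses each side
a bounded number of times. The band sum along it is a simple closed curve
$\gamma\subset\Sigma$ of bounded weight and of class $z\ne0$. By (i),
$\Ext(\gamma)\le CL$.
\qed

\medskip
\noindent\emph{Proof of Proposition~\ref{many}.} Choose a spanning tree of $G$
and $2g$ further edges such that the complement of their union is a disc.
Removing one of these edges, $a$, gives a graph whose regular neighborhood has
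two boundary components. Another of them, $b$, borders both components. Let
$G_1$ be the graph obtained by removing $a$ and $b$. Its regular neighborhood
$\Sigma_1$ has genus $g-1$ and connected boundary. The complement $\Sigma_2$ is
a one-holed torus. It retracts onto the union of a spanning tree of the
triangulation and of the sides $a^*$ and $b^*$ dual to $a$ and $b$. Let
$\alpha,\alpha'$ be the corresponding basis of $H_1(\Sigma_2,\Z)$.

Let $z$ be an integral cycle of $G_1$ with coefficients of absolute value at
most $A$, and let $p,q$ be coprime with $A\le p\le2A$ and $1\le q\le A$. We
claim that $z+p\alpha+q\alpha'$ contains a simple closed curve of weight at most
$CA$.

Draw the multicurve of $z$ in $\Sigma_1$. In $\Sigma_2$ draw the simple closed
curve $\gamma_0$ of class $p\alpha+q\alpha'$, with weight at most $CA$ and with
$p$ equally oriented strands along $a^*$. Group the components of the multicurve
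into maximal families of curves which run side by side along their whole length.
Each family has at most $A$ members. Its leftmost member is somewhere the
leftmost strand along an edge of $G_1$: a strand adjacent to it on the left must
eventually turn away, and this happens in a triangle which the two strands leave
through different sides.

At such a place, draw a short arc from $\partial\Sigma_1$ which crosses the
family from left to right. Draw one more arc from $\partial\Sigma_1$ which
crosses $A$ of the strands of $\gamma_0$ along $a^*$ from left to right. Let $J$
be an arc of $\partial\Sigma_1$ containing all the starting points. For
$1\le i\le A$, let $R_i$ be the tree made of $J$ and of those short arcs which
cross at least $i$ strands, each stopped at its $i$-th strand.

Perform the band sums along $R_1,\dots,R_A$ in turn, using thinner and thinner
neighborhoods. The first $i-1$ operations open a passage through the first $i-1$
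strands, so $R_i$ meets the current multicurve only at leaves. One of these lies
on the component containing what remains of $\gamma_0$. The others lie on
distinct components not touched before. So every operation is allowed, and the
final curve is connected. Each operation adds a bounded amount to the weight.
This proves the claim, and (i) gives the bound on the extremal length.

It remains to count. The cycle lattice of $G_1$ has rank $2g-2$. The square of
its covolume is the number of spanning trees of $G_1$, which is at most
$2^{Cg}$. By Vaaler's theorem \cite{Vaa}, every central section of a unit cube
has volume at least $1$. So the real cycles with coefficients in $[-A,A]$ form a
symmetric convex body of volume at least $(2A)^{2g-2}$. By van der Corput's form
of Minkowski's theorem, it contains at least $2^{-Cg}A^{2g-2}$ lattice points.
There are at least $cA^2$ pairs $(p,q)$. The resulting classes are distinct,
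primitive and have $p>0$, so they are pairwise nonproportional. The required
basis consists of $\alpha$, $\alpha'$ and the fundamental cycles of $G_1$.
\qed

\section{Bounds on the slope}\label{bound}

\begin{Lemma}\label{maximum}
Let $f\ne0$ be a modular form of weight $k>0$ whose norm attains its maximum at
$X\in\T$. Then for every essential simple closed curve $\gamma$, with
$E=\Ext(\gamma)$ computed on $X$, we have
$$
\ord_\gamma f\le k\min(E+E^2,\;gE).
$$
\end{Lemma}

\proof Take an analytically embedded closed annulus
$\{0\le\mathrm{Im}\,\zeta\le y_0\}/\Z$ in $X$ with core $\gamma$. For $w=s+iy$
with $y>0$, let $X_w$ be the surface obtained by replacing it with a cylinder of
height $y$, glued with twist $s$. This is a holomorphic family with
$X_{iy_0}=X$. The translation $w\mapsto w+1$ is the Dehn twist along $\gamma$,
and $\e(w)$ is a smoothing parameter for the nodal limit at $y=\infty$.

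By Rauch's formula, $d\tau_{ij}/dw=\pm Q(\omega_i,\omega_j)$, where the
$\omega_i$ are the normalized differentials and
$Q(h\,d\zeta,h'd\zeta)=\oint hh'\,d\zeta$. Their Gram matrix is $Y$, so
$$
-\Delta\log\det Y=\mathrm{tr}\Big(Y^{-1}\frac{d\tau}{dw}\,Y^{-1}
\overline{\frac{d\tau}{dw}}\Big)
$$
is the squared Hilbert--Schmidt norm of $Q$ on $H^0(X_w,\omega)$. Restriction
to the cylinder decreases $L^2$ norms. With $\zeta$ centered at the middle of
the cylinder, the forms $\e(j\zeta)d\zeta$, $j\in\Z$, are orthogonal of squared
norm $\sinh(2\pi jy)/(2\pi j)$, and $Q$ pairs $j$ with $-j$. So on the cylinder
the singular values of $Q$ are $2\pi j/\sinh(2\pi jy)\le1/y$. Their squares add
up to at most $y^{-2}+\frac\pi6y^{-3}$. Hence
$$
-\Delta\log\det Y\le\varrho(y):=\min(y^{-2}+y^{-3},\;gy^{-2}).
$$

Choose $\Phi(y)$ with $\Phi''=\varrho$ and $\Phi'(\infty)=0$. The function
$\log\|f(X_w)\|^2+k\Phi(y)$ is subharmonic and periodic in $s$. So, if
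$U(y)=\max_s\log\|f(X_w)\|^2$, then $U+k\Phi$ is convex. Put
$\nu=\ord_\gamma f$. As $y\to\infty$ we have $U+k\Phi\le-4\pi\nu y+o(y)$, so all
slopes of this convex function are at most $-4\pi\nu$. On the other hand $U$ has
a maximum at $y_0$, so the left derivative of $U+k\Phi$ at $y_0$ is at least
$k\Phi'(y_0)$. Therefore $4\pi\nu\le k\int_{y_0}^\infty\varrho$, and we let
$y_0$ tend to $1/E$.
\qed

\medskip
The next lemma shows that maximum points cannot all lie in a very small set. On
a manifold $Z^\circ=\T/\Gamma$, let $\vol$ be the measure given by
$c_1(\lambda)^n/n!$, where $c_1(\lambda)\ge0$ is the curvature form of
$\|\cdot\|$.

\begin{Lemma}\label{large}
Let $f\ne0$ be a modular form of weight $k>0$ on $Z^\circ$ and let
$\Omega\subset Z^\circ$ be compact. Suppose that for every $i\ge1$ and every
modular form $s$ of weight $ik$ on $Z^\circ$, the norm of $f^is$ attains its
maximum in $\Omega$. Then $\vol(\Omega)\ge2^{-n}\vol(Z^\circ)$.
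\end{Lemma}

\proof Put $K=2ik$ and let $V_i$ be the space of the forms $f^is$. The class
$\lambda$ is nef, and by \cite{Mum} its top self-intersection is the integral of
$c_1(\lambda)^n$. Hence $\dim V_i=(1+o(1))(K/2)^n\vol(Z^\circ)$ as $i\to\infty$.

Let $\Omega'$ be a relatively compact neighborhood of $\Omega$ and let
$dv\ge c_1(\lambda)^n/n!$ be a smooth positive volume form. The mean value
inequality on balls of radius $r/\sqrt K$, with $r$ large, gives the local
holomorphic Morse inequality (see \cite{Ber}):
$$
\|\sigma(p)\|^2\le(1+o(1))K^n\int_{\Omega'}\|\sigma\|^2dv,
$$
uniformly for $p\in\Omega$ and holomorphic sections $\sigma$ of $\lambda^K$. For
$\sigma\in V_i$, the hypothesis extends this inequality to all $p\in Z^\circ$.
So an orthonormal basis $(\sigma_j)$ of $V_i$ in $L^2(\Omega',dv)$ satisfies
$\sum\|\sigma_j\|^2\le(1+o(1))K^n$ everywhere. Integrating, we get
$\dim V_i\le(1+o(1))K^n\int_{\Omega'}dv$. The last integral can be made
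arbitrarily close to $\vol(\Omega)$.
\qed

\begin{Proposition}\label{upper}
For all $m\ge0$ we have $\beta_{0,g}(m)\le Cg^2\big((g+m)^{1/4g}-1\big)^2$.
\end{Proposition}

\proof Let $F\ne0$ be a Jacobi form of level one, of weight $k>0$, index
$M\le mk/2$ and order $tk$. We must bound $t$, and we may assume $t\ge1$. Set
$\epsilon=\frac14(g+m)^{-1/2}$.

By the collar lemma (see \cite{Bus}), there is an absolute $\varepsilon_0$ such
that a surface is thick as soon as
\begin{equation}\label{thick}
\Ext(\gamma)+\Ext(\gamma)^2\ge1/48\quad\textrm{for all essential simple closed
curves }\gamma .
\end{equation}
Let $A$ be the least positive integer with $(c_1A)^{2g}\epsilon>2^{n+1}$, so
that $A\le C(g+m)^{1/4g}$. Since torsion points of large prime order are dense,
there is a character $x$ of prime order $\ell>8A^2$ with $F_x\ne0$. Call
$\gamma$ \emph{good} if it is nonseparating and $|x(\gamma)|\le\epsilon$. By
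Lemma~\ref{torsion}, $\ord_\gamma F_x\ge tk/2$ for every good $\gamma$.

A nonzero section of a multiple $j\kappa$ is a modular form $h$ of weight $12j$
and of order at least $j$ along the whole boundary. Put $f=F_x^{12j}h^k$. It is
a modular form of weight $24jk$ on $Z^\circ=\T/\Gamma$, for a normal subgroup
$\Gamma$ which acts trivially on homology modulo $\ell$.

Consider a nonzero form $f^is$ as in Lemma~\ref{large}. By (\ref{koecher}), the
ratio of its order to its weight is at least $1/48$ along every curve, and at
least $t/8$ along every good curve. In particular its norm tends to zero at the
boundary, and so attains a maximum. By Lemma~\ref{maximum}, the maximum lies in
the set $\Omega\subset Z^\circ$ of marked surfaces which satisfy (\ref{thick})
and
\begin{equation}\label{good}
t/8\le\min\big(\Ext(\gamma)+\Ext(\gamma)^2,\;g\,\Ext(\gamma)\big)
\quad\textrm{for all good }\gamma .
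\end{equation}
This set is closed and consists of thick surfaces, hence it is compact. We have
just seen that it is not empty.

Put $L=\log(g+m)+2$ and suppose first that $L\le c_0g$. Since
$e^{-L}\le\epsilon$, Proposition~\ref{dirichlet} gives a good curve with
$\Ext(\gamma)\le CL$ on any surface of $\Omega$. By (\ref{good}),
$$
t\le C\log^2(g+m)\le Cg^2\big((g+m)^{1/4g}-1\big)^2 .
$$

Suppose now that $L>c_0g$. By Lemma~\ref{large}, there is a thick curve $X$
without automorphisms such that a fraction at least $2^{-n}$ of the points of
$Z^\circ$ over $X$ lies in $\Omega$. As we run through all points over $X$, the
character $x$ runs equally often through all characters of order $\ell$ of
$H_1(X,\Z)$, because $\mathrm{Sp}(2g,\Z/\ell)$ is transitive on them.

Consider the curves on $X$ given by Proposition~\ref{many}. As $\ell>8A^2$,
their classes remain pairwise nonproportional modulo $\ell$. So, for a uniformly
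random character $x'$ with $\ell x'=0$, the events $|x'(\gamma)|\le\epsilon$ are
pairwise independent, and each has probability at least $\epsilon$. By
Chebyshev's inequality, the probability that none occurs is at most
$(c_1A)^{-2g}\epsilon^{-1}<2^{-n-1}$. It remains less than $2^{-n}$ if we
exclude the trivial character. Hence one of these curves is good at some point
of $\Omega$ over $X$, and (\ref{good}) yields
$$
t\le Cg^2A^2\le Cg^2(g+m)^{1/2g}.
$$
In the present case $\log(g+m)\ge L/3>c_0g/3$, so $(g+m)^{1/4g}$ is bounded away
from $1$. The required inequality follows.
\qed

\medskip
\noindent\emph{Proof of Theorem~\ref{main}.} The upper bound follows from
Proposition~\ref{upper} and Lemma~\ref{degree}; notice that $N\le2$ when $g-1$
divides $d$.

For the lower bound set $\Lambda(y)=g(y^{1/12g}-1)$. For $y\ge g$ we have
$\Lambda(y)\ge(\log g)/12$. Together with $(4g^2)^{1/12g}\le1+C(\log g)/g$, this
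gives
\begin{equation}\label{slow}
\Lambda(4g^2y)\le C\Lambda(y)\qquad\textrm{for }y\ge g .
\end{equation}
So by Lemma~\ref{degree} it is enough to prove
$\beta_{0,g}(m)\ge c\Lambda(g+m)^2$.

If $m\ge g$ and $\Lambda(m)\ge2C_1$, apply Proposition~\ref{lower} with $t$
slightly less than $\Lambda(m)^2/C_1^2$, and then use (\ref{slow}). Otherwise
$m\le Cg$, so $\Lambda(g+m)\le C\log g$. By \cite{BG}, the class
$s\lambda-\delta$ is pseudoeffective on $\mgbar$ for some $s\le C/\log^2g$.
Adding a small multiple of the big class $\lambda$ and pulling back, we get
$\beta_{0,g}(m)\ge c\log^2g$.
\qed

\begin{Corollary}\label{log}
Assume that $g-1$ divides $d$ and that $0\le m\le e^g$. Then
$$
c\log^2(g+m)\le\beta_{d,g}(m)\le C\log^2(g+m).
$$
\end{Corollary}

\proof In this range $\log(g+m)/g$ is bounded, so both sides of
Theorem~\ref{main} have order $\log^2(g+m)$.
\qed

\begin{Corollary}\label{inverse}
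There is an absolute constant $c_3>0$ with the following property. Assume that
$g-1$ divides $d$ and that $0<s\le c_3/\log^2g$. Then $\pdgbar$ carries
effective divisors $a\lambda+a'\theta-b\delta_0-\cdots$ of slope at most $s$,
and the infimum $m(s)$ of $a'/a$ over them satisfies
$$
c\,g\log\Big(1+\frac1{g\sqrt s}\Big)\le\log m(s)\le
C\,g\log\Big(1+\frac1{g\sqrt s}\Big).
$$
\end{Corollary}

\proof If $c_3$ is small, Corollary~\ref{log} gives $m(s)\ge g$, so $\log m(s)$
and $\log(g+m(s))$ agree up to a factor $2$. Put $u=1/(g\sqrt s)$. Solving the
inequalities of Theorem~\ref{main} for $m$, we obtain
$$
4g\log(1+cu)\le\log(g+m(s))\le12g\log(1+Cu).
$$
By concavity, both $\log(1+cu)$ and $\log(1+Cu)$ are within an absolute factor
of $\log(1+u)$.
\qed

\end{document}
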